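\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Proposition]{proposition}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Observation, style=definition]{observation}
\declaretheorem[name=Remark, style=definition]{remark}
\declaretheorem[name=Open Problem, style=definition]{problem}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\pr}[1]{\langle #1 \rangle}

\title{Half-spaces and cliques in geodesic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geodesic half-space of a graph is a set of vertices which, like its complement, is closed under shortest paths.
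Deciding whether a half-space separates two given sets is \NP-complete.
We show that this hardness requires large cliques: the half-spaces of any connected graph with $n$ vertices and clique number $\omega$ can be listed in time $8^{\omega} n^{O(1)}$.
If the graph has $m$ edges, at most $(2^{\omega} - 2)\, m / \binom{\omega}{2}$ of them are non-trivial, and this is sharp.
We also solve separation in polynomial time in all graphs satisfying the triangle condition, hence in all weakly modular and meshed graphs.
Finally, we answer a question of Elaroussi, Nourine and Vilmin on convexities with Carath\'eodory number $2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A finite convexity space consists of a finite set $V$ and a family of subsets of $V$, the \emph{convex sets}, which is stable under intersection and has $\emptyset$ and $V$ among its members \cite{vandevel}.
A convex set whose complement is also convex is a \emph{half-space}.
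On the vertices of a graph, the standard example is \emph{geodesic convexity}, where a set is convex if it contains all shortest paths between its vertices.
Using chordless paths instead gives \emph{monophonic convexity}.

The \emph{half-space separation} problem asks whether some half-space includes a given set $A$ and avoids a given set $B$.
It was introduced by Seiffarth et al.~\cite{seiffarth} as a discrete counterpart of linear classification (see also \cite{thiessen}).
Elaroussi, Nourine and Vilmin \cite{env} proved that it is polynomial for monophonic convexity, as did independently Bressan et al.~\cite{bressan} and Chepoi \cite{chepoi}.
For geodesic convexity it is \NP-complete \cite{seiffarth}.
So is deciding whether a graph has a \emph{convex cut}, that is, an unordered partition into two non-empty convex sets \cite{artigas}.

Tractable cases of the geodesic problem have mostly been found one class at a time.
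Glantz and Meyerhenke \cite{glantz} list in polynomial time the convex cuts of planar graphs and of bipartite graphs (see also \cite{grippo}).
Chepoi \cite{chepoi} lists those of chordal and Helly graphs in time $n^{O(\omega)}$, where $\omega$ is the clique number.
Nair \cite{nair} solves separation in polynomial time in weakly bridged graphs, pseudo-modular graphs and basis graphs of matroids.
Chakraborty et al.~\cite{chakraborty} derive a parameterized algorithm from a meta-theorem for a metric extension of monadic second-order logic.
As far as we know, the complexity was open for triangle-free graphs and for graphs of bounded degree, and no polynomial bound on their number of half-spaces was available.

Our main result applies to every graph.
It says that geodesic half-spaces can only be hard to find in the presence of large cliques.

\begin{restatable}{theorem}{THMlist} \label{thm:list}
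The geodesic half-spaces of a connected graph with $n$ vertices and clique number $\omega$ can be listed in time $8^{\omega} n^{O(1)}$.
\end{restatable}

Thus, half-space separation and the existence of a convex cut are fixed-parameter tractable in $\omega$.
The same goes for counting half-spaces, and for finding one that misclassifies the fewest vertices of a labelled sample.
In particular, these problems are polynomial in every class that excludes a fixed subgraph or minor.
The structure behind the algorithm also determines how many convex cuts a graph can have.

\begin{restatable}{theorem}{THMcount} \label{thm:count}
Let $G$ be a connected graph with $m \geq 1$ edges and clique number $\omega$.
The number of convex cuts of $G$ is at most the number of its non-empty cliques of even size, and it is at most
\[
\frac{2^{\omega - 1} - 1}{\binom{\omega}{2}} \, m .
\]
Both bounds are attained whenever all blocks of $G$ are cliques of size $\omega$.
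\end{restatable}

For instance, a connected $K_4$-free graph has at most $m$ convex cuts, and a connected planar graph has fewer than $7n/2$.

We then turn to graphs with large cliques.
The classes considered by Nair all satisfy the \emph{triangle condition} of metric graph theory, recalled in Section~\ref{sec:preliminaries}.
So do bipartite graphs, weakly modular graphs and meshed graphs \cite{chepoi}.
We prove that this condition alone is enough.

\begin{restatable}{theorem}{THMtriangle} \label{thm:triangle}
In connected graphs satisfying the triangle condition, geodesic half-space separation can be decided in polynomial time, and the half-spaces can be listed with polynomial delay.
\end{restatable}

Two hardness results complete the picture (Theorem~\ref{thm:hard}).
Under the Exponential Time Hypothesis, separation cannot be decided in time $2^{o(\omega)} n^{O(1)}$.
Moreover, separation is \NP-complete for a classical convexity with Carath\'eodory number $2$, which settles the open problem of \cite{env}.

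\begin{remark}
Our proofs borrow several ideas.
We study the functions on half-spaces generated by the signs of the vertices, as Varchenko and Gelfand \cite{vg} do for hyperplane arrangements.
We recover the half-spaces as common eigenvectors, a classical method for polynomial systems \cite{moller}.
The treatment of the common neighbors of an edge in Subsection~\ref{subsec:count} comes from Bressan et al.~\cite{bressan}, who used it to count and list monophonic half-spaces.
The main new ingredient is the reduction to cliques of Subsection~\ref{subsec:cliques}.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} sets up the notation.
Theorems~\ref{thm:list} and~\ref{thm:count} are proved in Section~\ref{sec:clique}, and Theorem~\ref{thm:triangle} in Section~\ref{sec:triangle}.
Section~\ref{sec:conclusion} contains the hardness results and an open problem.

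\section{Preliminaries}
\label{sec:preliminaries}

We write $\comp{X}$ for the complement of $X$ in the groundset.
Braces around small sets are often omitted, so that $K \setminus xy$ means $K \setminus \{x, y\}$.

\paragraph{Graphs.}
Graphs are finite, simple, undirected and unweighted.
The neighborhood of a vertex $v$ is $N(v)$, and the distance between $u$ and $v$ is $d(u, v)$.
A \emph{clique} is a set of pairwise adjacent vertices, not necessarily maximal.
It is \emph{even} if its size is even; the empty set is an even clique.
The \emph{interval} between $x$ and $y$ is
\[
I(x, y) = \{z : d(x, z) + d(z, y) = d(x, y)\}.
\]
A connected graph satisfies the \emph{triangle condition} if, for every edge $xy$ and every vertex $u$ with $d(u, x) = d(u, y) = k$, some common neighbor of $x$ and $y$ is at distance $k - 1$ from $u$.

\paragraph{Convexity spaces.}
The \emph{hull} of a set is the least convex set including it.
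The \emph{Carath\'eodory number} is the least $c$ such that the hull of any set is the union of the hulls of its subsets of size at most $c$.
The \emph{sides} of a set $H$ are $H$ and $\comp{H}$, and $H$ \emph{splits} $X$ if $X$ meets both sides.
The half-spaces $\emptyset$ and $V$ are \emph{trivial}.

\paragraph{Geodesic convexity.}
A set $C$ of vertices is \emph{convex} if $I(x, y) \subseteq C$ for all $x, y \in C$.
Hence $H$ is a half-space exactly when it splits at most one edge of each shortest path.
Whether a given set is a half-space can be tested in polynomial time from the distances.
We will use the next two facts throughout.

\begin{observation} \label{obs:sides}
Let $H$ be a half-space.
\begin{enumerate}[(1)]
\item If $z \in I(x, y)$, then $z$ is on the side of $x$ or on the side of $y$.
\item If $H$ splits $xy$ and $z \in I(v, x) \cap I(v, y)$, then $z$ is on the side of $v$.
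\end{enumerate}
\end{observation}

Item (2) holds because $v$ shares its side with $x$ or with $y$.
The problem we study is the following.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}} l l}
\multicolumn{2}{@{\hspace{\parindent}}l}{Half-space separation in geodesic convexity} \\
\textbf{Input:} & A graph $G$ and sets $A, B \subseteq V(G)$. \\
\textbf{Question:} & Is there a half-space $H$ with $A \subseteq H$ and $B \subseteq \comp{H}$?
\end{tabular}
\medskip

Connected components can be treated independently.
In Sections~\ref{sec:clique} and~\ref{sec:triangle}, $G$ is therefore a connected graph with $n \geq 2$ vertices, $m$ edges and clique number $\omega$.
We denote by $\cc{H}$ the family of its half-spaces, including the trivial ones.

\section{Half-space separation and the clique number}
\label{sec:clique}

The goal of this section is Theorem~\ref{thm:list}.
We obtain Theorem~\ref{thm:count} along the way.

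\THMlist*

For a vertex $v$, define its \emph{sign} $s_v \colon \cc{H} \to \{-1, 1\}$ by $s_v(H) = 1$ if and only if $v \in H$.
For $X \subseteq V(G)$, put $s_X = \prod_{v \in X} s_v$.
Thus $s_{\emptyset} = 1$ and $s_v^2 = 1$.
All identities below are identities between functions on $\cc{H}$.
They will be computed from the distances in $G$, without knowing $\cc{H}$.
The proof has three steps.
\begin{enumerate}[(1)]
\item We rewrite any product of an even number of signs as a linear combination of functions $s_K$, with $K$ an even clique (Lemma~\ref{lem:multiplication} and Theorem~\ref{thm:span}).
\item We show that an explicit family of at most $2^{\omega - 1} m$ cliques suffices (Corollary~\ref{cor:standard}).
\item We express multiplication by signs as matrices indexed by this family, and we read the half-spaces from their common eigenspaces (Subsection~\ref{subsec:list}).
\end{enumerate}

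\subsection{Signs along shortest paths}
\label{subsec:signs}

We first turn Observation~\ref{obs:sides} into identities.

\begin{proposition} \label{prop:identities}
Let $v, x, y, z$ be vertices, not necessarily distinct.
\begin{enumerate}[(1)]
\item If $z \in I(x, y)$, then $s_x s_y = s_x s_z + s_z s_y - 1$ and $s_x s_y s_z = s_x + s_y - s_z$.
\item If $z \in I(v, x) \cap I(v, y)$, then $s_x s_y s_v = s_x s_y s_z + s_v - s_z$.
\item If $v_0, \dots, v_k$ is a shortest path, then $s_{v_0} s_{v_k} = 1 - k + \sum_{i = 1}^{k} s_{v_{i-1}} s_{v_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In item (1), Observation~\ref{obs:sides} gives $(s_x - s_z)(s_y - s_z) = 0$.
Expanding yields the first identity, and multiplying it by $s_z$ yields the second.
Item (2) is clear on half-spaces where $s_x = s_y$.
On the others, it holds because $s_v = s_z$ by Observation~\ref{obs:sides}.
Item (3) follows from item (1) by induction on $k$.
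\end{proof}

\subsection{Reduction to cliques}
\label{subsec:cliques}

By Proposition~\ref{prop:identities}(3), a product of two signs reduces to edges.
We now show that a product of two edges either collapses to products of two signs, or gives rise to a triangle.

\begin{lemma} \label{lem:two-edges}
Given edges $ab$ and $xy$, one can compute in polynomial time an identity
\[
s_a s_b s_x s_y = f \quad \text{or} \quad s_a s_b s_x s_y = s_T s_b + f,
\]
where $T$ is a triangle and $f$ is a sum of $O(1)$ terms $\pm s_p s_q$ with $p, q \in V(G)$.
\end{lemma}

\begin{proof}
Write $\pr{a, b, x, y}$ for $s_a s_b s_x s_y$, and similarly for any four vertices, repetitions being allowed.
Write $g \equiv g'$ if $g - g'$ is a sum of terms $\pm s_p s_q$; the constant $1 = s_p s_p$ is such a term.
Items (1) and (2) of Proposition~\ref{prop:identities} give two rules for a product of four entries.
\begin{enumerate}[(a)]
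\item If one entry lies in the interval between two other entries, the product is $\equiv 0$.
\item If $v, p, q$ are three of the entries and $z \in I(v, p) \cap I(v, q)$, then replacing $v$ by $z$ preserves the product up to $\equiv$.
\end{enumerate}
If an end of one of the two edges is not equidistant from the ends of the other, rule (a) applies and we are done.
So assume $d(a, x) = d(a, y) = d(b, x) = d(b, y) = k$.

Choose $w \in I(a, x) \cap I(a, y)$ with $j = d(a, w)$ maximum.
Since $x \neq y$, we have $j < k$.
Let $x'$ be a neighbor of $w$ in $I(w, x)$, and $y'$ a neighbor of $w$ in $I(w, y)$.
Then $d(x', x) = k - j - 1$ and $d(a, x') = j + 1$, so that
\[
x' \in I(a, x) \quad \text{and} \quad w \in I(a, x').
\]
By the choice of $w$, we have $x' \notin I(a, y)$.
Hence $d(x', y) > k - j - 1 = d(x', x)$, which means that $x \in I(x', y)$.
The symmetric statements hold for $y'$.
In particular $x' \neq y'$.

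We have $d(b, x') \geq k - d(x', x) = j + 1$ and $d(b, x') \leq d(a, x') + 1 = j + 2$.
Suppose that $d(b, x') = j + 2$, so that $a \in I(x', b)$.
Proposition~\ref{prop:identities}(1), applied to $x' \in I(a, x)$, gives
\[
\pr{a, b, x, y} \equiv \pr{a, x', b, y} + \pr{x', x, b, y}.
\]
Both products on the right are $\equiv 0$ by rule (a), as $a \in I(x', b)$ and $x \in I(x', y)$.
The case $d(b, y') = j + 2$ is symmetric.

We are left with $d(b, x') = d(b, y') = j + 1$.
Then $x' \in I(x, a) \cap I(x, b)$, $y' \in I(y, a) \cap I(y, b)$ and $w \in I(a, x') \cap I(a, y')$.
Three applications of rule (b) give
\[
\pr{a, b, x, y} \equiv \pr{a, b, x', y} \equiv \pr{a, b, x', y'} \equiv \pr{w, b, x', y'}.
\]
If $x'$ and $y'$ are not adjacent, then $w \in I(x', y')$ and the last product is $\equiv 0$.
Otherwise it equals $s_T s_b$ for the triangle $T = \{w, x', y'\}$.
In every case, we used a bounded number of explicit identities.
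\end{proof}

Once a triangle is available, further vertices can be absorbed one at a time.
The idea is to move the whole clique towards the new vertex.

\begin{lemma} \label{lem:absorption}
Given a clique $K$ of size $t \geq 3$ and a vertex $w$, one can compute in polynomial time an identity
\[
s_K s_w = f \quad \text{or} \quad s_K s_w = s_{K'} + f,
\]
where $K'$ is a clique of size $t + 1$ and $f$ is a sum of $O(n)$ terms $\pm s_L s_u$, with $u$ a vertex and $L$ a clique such that $|L| \leq t - 2$ and $|L| \equiv t \pmod 2$.
\end{lemma}

\begin{proof}
Call the terms allowed in $f$ \emph{small}.
If $d(w, x) < d(w, y)$ for some $x, y \in K$, then $x \in I(w, y)$.
Proposition~\ref{prop:identities}(1) gives $s_K s_w = s_{K \setminus xy}(s_w + s_y - s_x)$, a sum of small terms.
So assume that all vertices of $K$ are at the same distance $k \geq 1$ from $w$.
If $k = 1$, we take $K' = K \cup w$ and $f = 0$.

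Let $k \geq 2$.
For each $x \in K$, choose a neighbor $x'$ of $w$ with $d(x', x) = k - 1$.
For $y \in K \setminus x$, we have $d(x', y) \in \{k - 1, k\}$.
If $d(x', y) = k - 1$ for some such pair, then $x' \in I(w, x) \cap I(w, y)$ and Proposition~\ref{prop:identities}(2) gives
\[
s_K s_w = s_K s_{x'} + s_{K \setminus xy}(s_w - s_{x'}).
\]
We record the two small terms and start again with $x'$ in place of $w$.
As $x'$ is closer to $K$ than $w$ is, this happens fewer than $n$ times.

We may thus assume that $d(x', y) = k$ for all distinct $x, y \in K$.
Then the set $W = \{x' : x \in K\}$ has size $t$, and $x \in I(x', y)$ for all distinct $x, y \in K$.
If a half-space splits $K$, then for each $x \in K$ we can choose $y \in K$ on the other side and apply Observation~\ref{obs:sides}(1).
We obtain:
\begin{equation} \label{eq:parallel}
\text{if $H \in \cc{H}$ splits $K$, then $s_{x'}(H) = s_x(H)$ for all $x \in K$.}
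\end{equation}
There are two cases.
\begin{enumerate}[(1)]
\item \emph{$W$ is not a clique.}
Let $x, y \in K$ be distinct with $x'$ and $y'$ non-adjacent, so that $w \in I(x', y')$.
As $t \geq 3$, we can pick $z \in K \setminus xy$.
On a half-space where $s_x = s_y \neq s_z$, we have $s_{x'} = s_{y'} = s_x$ by \eqref{eq:parallel}, and hence $s_w = s_x$.
Therefore $(s_x + s_y)(s_x - s_z)(s_w - s_x) = 0$ on $\cc{H}$.
Expanding and multiplying by $s_z$ gives
\[
s_x s_y s_z s_w = (s_x + s_y - s_z) s_w + s_x s_z + s_y s_z - s_x s_y - s_x s_x .
\]
Each term on the right has the form $\pm s_p s_u$ with $p \in \{x, y, z\}$.
Multiplying by $s_{K \setminus xyz}$ thus expresses $s_K s_w$ as a sum of small terms.

\item \emph{$W$ is a clique.}
Then $K' = W \cup w$ is a clique of size $t + 1$.
Moreover $x' \in I(x, y')$ for all distinct $x, y \in K$.
By the argument used for \eqref{eq:parallel}, its conclusion also holds when $H$ splits $W$.
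Fix $x \in K$.
We claim that
\[
s_K - s_W = s_x^t - s_{x'}^t .
\]
Indeed, both sides vanish on a half-space that splits $K$ or $W$.
On any other half-space, $s_K = s_x^t$ and $s_W = s_{x'}^t$.
Multiplying by $s_w$, we get $s_K s_w = s_{K'}$ if $t$ is even, and $s_K s_w = s_{K'} + s_x s_w - s_{x'} s_w$ if $t$ is odd.
In the latter case the last two terms are small. \qedhere
\end{enumerate}
\end{proof}

We combine the two lemmas.
For the running time, it is important that every term below involves at most two vertices besides a clique.

\begin{lemma} \label{lem:multiplication}
Given an even clique $K$ and vertices $u, v$, one can write $s_K s_u s_v$ in polynomial time as a sum of $n^{O(1)}$ terms of the following two kinds:
\begin{enumerate}[(1)]
\item $\pm s_L$, where $L$ is an even clique;
\item $\pm s_L s_p s_q$, where $L$ is an even clique with $|L| < |K|$ and $p, q$ are vertices.
\end{enumerate}
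\end{lemma}

\begin{proof}
For $K = \emptyset$, this is Proposition~\ref{prop:identities}(3).

Let $K$ be an edge $ab$.
By Proposition~\ref{prop:identities}(3), it is enough to treat $s_a s_b s_x s_y$ for each edge $xy$ of a shortest $uv$-path.
Lemma~\ref{lem:two-edges} leaves terms $\pm s_p s_q$ and possibly a term $s_T s_b$.
Lemma~\ref{lem:absorption} with $t = 3$ turns the latter into terms $\pm s_p s_q$ and possibly a term $s_L$, with $L$ a clique of size $4$.

Let $|K| = t \geq 4$.
Apply Lemma~\ref{lem:absorption} to $K$ and $u$, and multiply by $s_v$.
This gives terms of the second kind, and possibly a term $s_{K'} s_v$ with $K'$ a clique of size $t + 1$.
Apply Lemma~\ref{lem:absorption} to $K'$ and $v$.
We get at most one term of the first kind, and terms $\pm s_L s_p$ where $L$ is a clique of odd size at most $t - 1$.
These are of the second kind, since $s_L s_p = s_{L \setminus q} s_p s_q$ for any $q \in L$.
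\end{proof}

We arrive at the structural result on which Theorems~\ref{thm:list} and~\ref{thm:count} rest.

\begin{theorem} \label{thm:span}
The functions $s_K$, where $K$ ranges over the even cliques of $G$, span the vector space of all $f \colon \cc{H} \to \mathbb{Q}$ such that $f(H) = f(\comp{H})$ for every $H \in \cc{H}$.
\end{theorem}

\begin{proof}
Let $F$ be the span of these functions.
Its members are invariant under complementation.
By Lemma~\ref{lem:multiplication} and induction on $|K|$, we have $s_K s_u s_v \in F$ for every even clique $K$ and all vertices $u, v$.
So $F$ is stable under multiplication by $s_u s_v$, and it contains $1$.
Fix a vertex $r$.
For each $H \in \cc{H}$, we deduce that $F$ contains
\[
\prod_{v \in V(G)} \frac{1 + s_r(H) s_v(H) \, s_r s_v}{2},
\]
which is the indicator function of the pair $\{H, \comp{H}\}$.
These indicators span the space.
\end{proof}

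\begin{remark}
If $G$ is $K_4$-free, Theorem~\ref{thm:span} says that the edge sets of its convex cuts have linearly independent incidence vectors.
A related earlier result is the $\ell_1$-rigidity of $K_4$-free $\ell_1$-graphs \cite{cdg}.
\end{remark}

\begin{remark}
It is essential that all edges have the same length.
Replace each vertex of $K_t$ by a path on $t - 1$ vertices with very short edges, and attach one of its incident edges to each vertex of this path.
The resulting weighted graph is triangle-free and subcubic, and it has $t(t-1)$ vertices.
Yet all $2^t$ unions of these paths are half-spaces.
\end{remark}

\subsection{Counting convex cuts}
\label{subsec:count}

A graph may have $(n/\omega)^{\omega}$ cliques or more.
We show that few of them are needed.
For an edge $e = ab$, consider the complement of the graph induced by $N(a) \cap N(b)$, and choose one \emph{representative} in each of its connected components.
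Let $Q_e$ consist of $a$, $b$ and these representatives.
Vertices in distinct components are adjacent in $G$, so $Q_e$ is a clique and $|Q_e| \leq \omega$.
An even clique is \emph{standard} if it is included in some $Q_e$.
The family $\cc{S}$ of standard cliques contains $\emptyset$ and has at most $2^{\omega - 1} m$ members.

\begin{lemma} \label{lem:standard}
Let $K$ be an even clique including the edge $e = ab$.
One can compute in polynomial time $\varepsilon \in \{-1, 1\}$ and an even clique $K^*$ such that $e \subseteq K^* \subseteq Q_e$, $|K^*| \leq |K|$ and
\[
s_K = s_{K \setminus e} + \varepsilon \, (s_{K^*} - s_{K^* \setminus e}).
\]
\end{lemma}

\begin{proof}
If $x, y \in N(a) \cap N(b)$ are distinct and non-adjacent, then $a, b \in I(x, y)$.
Hence $s_x = -s_y$ on every half-space that splits $e$.
For each $x \in K \setminus e$, choose a path in the complement graph from $x$ to its representative $\rho(x)$, and let $\ell(x)$ be its length.
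On the half-spaces that split $e$, we have $s_x = (-1)^{\ell(x)} s_{\rho(x)}$.
Taking the product over $x$, we get $s_{K \setminus e} = \varepsilon s_R$ on these half-spaces.
Here $\varepsilon = \prod_x (-1)^{\ell(x)}$, and $R$ is the set of representatives that occur an odd number of times.
The size of $R$ is even and at most $|K| - 2$.
Now $(1 - s_a s_b)(s_{K \setminus e} - \varepsilon s_R) = 0$ on all of $\cc{H}$.
This is the claimed identity for $K^* = R \cup e$.
\end{proof}

Applying the lemma again to $K \setminus e$, and so on down to the empty set, we get:

\begin{corollary} \label{cor:standard}
For every even clique $K$, one can write $s_K$ in polynomial time as a sum of $|K| + 1$ terms $\pm s_L$ with $L \in \cc{S}$ and $|L| \leq |K|$.
\end{corollary}

We can now prove the bounds announced in the introduction.

\THMcount*

\begin{proof}
Let $c$ be the number of convex cuts.
The space $F$ of Theorem~\ref{thm:span} has dimension $c + 1$, where the extra $1$ accounts for the trivial half-spaces.
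It is spanned by $s_{\emptyset}$ and the functions of the non-empty even cliques.
This proves the first bound.

For even $j$, let $F_j$ be spanned by the functions of the even cliques of size at most $j$.
For even $j$ with $2 \leq j \leq \omega$, choose a family $\cc{B}_j$ of cliques of size $j$ whose functions form a basis of $F_j / F_{j-2}$.
As $F_0$ has dimension $1$, we have $c = \sum_j |\cc{B}_j|$.

Fix an edge $e$, and let $K \in \cc{B}_j$ include $e$.
By Lemma~\ref{lem:standard}, $s_K = \pm s_{K^*}$ in $F_j / F_{j-2}$, where $e \subseteq K^* \subseteq Q_e$.
Since $s_K$ is not zero in this quotient, $|K^*| = j$.
By linear independence, distinct cliques $K$ give distinct cliques $K^*$.
Hence $e$ lies in at most $\binom{\omega - 2}{j - 2}$ members of $\cc{B}_j$.
Each member has $\binom{j}{2}$ edges, so
\[
|\cc{B}_j| \leq m \, \frac{\binom{\omega - 2}{j - 2}}{\binom{j}{2}} = m \, \frac{\binom{\omega}{j}}{\binom{\omega}{2}}.
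\]
Summing over even $j \geq 2$ proves the second bound.

Finally, suppose that $G$ has $\beta$ blocks, all cliques of size $\omega$.
Both bounds then equal $\beta (2^{\omega - 1} - 1)$.
Partition one block into two non-empty parts, and put each vertex of $G$ with its closest vertex in this block.
All split edges lie in the block, and a shortest path uses at most one edge of the block.
So we obtain a convex cut.
These $\beta (2^{\omega - 1} - 1)$ cuts are distinct, as they split distinct sets of edges.
\end{proof}

\subsection{Listing half-spaces}
\label{subsec:list}

Put $\nu = |\cc{S}| \leq 2^{\omega - 1} m$.
The identities of Lemma~\ref{lem:multiplication} and Corollary~\ref{cor:standard} have integer coefficients.
We reduce them modulo $3$, which keeps numbers small while $1$ and $-1$ remain distinct.
A \emph{representation} of a function $f \colon \cc{H} \to \mathbb{F}_3$ is a vector $\lambda \in \mathbb{F}_3^{\cc{S}}$ such that $f = \sum_{L \in \cc{S}} \lambda_L s_L$.
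It need not be unique.

\begin{lemma} \label{lem:table}
In time $\nu^2 n^{O(1)}$, one can compute a representation of $s_K s_u s_v$ for all $K \in \cc{S}$ and all $u, v \in V(G)$.
\end{lemma}

\begin{proof}
We process the $\nu n^2$ triples $(K, u, v)$ by increasing size of $K$.
For each of them we apply Lemma~\ref{lem:multiplication}, and we expand each resulting $s_L$ with Corollary~\ref{cor:standard}.
We get $n^{O(1)}$ terms.
Each is either $\pm s_L$ with $L \in \cc{S}$, or $\pm s_L s_p s_q$ with $L \in \cc{S}$ and $|L| < |K|$.
Up to sign, the former is represented by a unit vector and the latter by a vector computed earlier.
It remains to add up these $n^{O(1)}$ vectors of length $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix a vertex $r$.
Up to taking complements, it suffices to list the half-spaces that contain $r$.
For each vertex $v$, let $M_v$ be the $\cc{S} \times \cc{S}$ matrix over $\mathbb{F}_3$ whose row $K$ is the representation of $s_K s_r s_v$ given by Lemma~\ref{lem:table}.
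For a half-space $H$ containing $r$, consider the non-zero vector $\xi_H = (s_K(H))_{K \in \cc{S}}$.
Evaluating the representations at $H$ gives
\begin{equation} \label{eq:eigen}
M_v \, \xi_H = s_v(H) \, \xi_H \quad \text{for all } v \in V(G).
\end{equation}

Order the vertices as $v_1, \dots, v_n$ and put $V_i = \{v_1, \dots, v_i\}$.
For $X \subseteq V_i$, define
\[
E_i(X) = \{\xi \in \mathbb{F}_3^{\cc{S}} : M_v \xi = \xi \text{ for all } v \in X, \text{ and } M_v \xi = -\xi \text{ for all } v \in V_i \setminus X\}.
\]
For $i < n$, the spaces $E_{i+1}(X)$ and $E_{i+1}(X \cup v_{i+1})$ are subspaces of $E_i(X)$ with intersection $\{0\}$.
By induction on $i$,
\[
\sum_{X \subseteq V_i} \dim E_i(X) \leq \nu .
\]
This does not require the matrices $M_v$ to commute.

For $i = 0, \dots, n$, the algorithm stores the sets $X \subseteq V_i$ with $E_i(X) \neq \{0\}$, each with a basis of $E_i(X)$.
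From such a basis, of size $\delta$, Gaussian elimination gives bases of the two subspaces at the next step in $O(\nu^2 \delta)$ operations.
Hence each step takes $O(\nu^3)$ operations.
At the end, at most $\nu$ subsets of $V(G)$ are stored.
By \eqref{eq:eigen}, every half-space containing $r$ is among them.
We test each stored set and keep the half-spaces that contain $r$.
The total time is $\nu^3 n^{O(1)} \leq 8^{\omega} n^{O(1)}$.
\end{proof}

Note that the algorithm does not need to know $\omega$.

\section{Half-space separation under the triangle condition}
\label{sec:triangle}

We now assume that $G$ satisfies the triangle condition, and we prove Theorem~\ref{thm:triangle}.

\THMtriangle*

As in \cite{bressan, chepoi, env}, we first fix an edge to be split.
For adjacent vertices $a$ and $b$, let $\cc{H}_{ab}$ be the family of half-spaces that contain $a$ but not $b$.
As in \cite{bressan, chepoi, nair}, we then describe $\cc{H}_{ab}$ by a $2$-CNF formula.

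By walking along shortest paths, one sees that a set $H$ is convex if and only if
\begin{equation} \label{eq:clause}
x \in H \text{ and } y \in H \implies z \in H
\end{equation}
for all adjacent $x, z$ and all $y$ such that $z \in I(x, y)$.
We show that on $\cc{H}_{ab}$, one literal can be removed from each of these clauses.
The proof refines an argument of Nair \cite{nair}, who treats $d(x, y) = 2$ under a stronger condition that provides common neighbors of triangles.

\begin{lemma} \label{lem:subclause}
Let $ab$ and $xz$ be edges and let $y$ be a vertex with $z \in I(x, y)$.
Among the following clauses, one can find in polynomial time one that holds for every $H \in \cc{H}_{ab}$:
\[
\mathrm{(C1)}\ \ x \in H \Rightarrow z \in H, \qquad
\mathrm{(C2)}\ \ y \in H \Rightarrow z \in H, \qquad
\mathrm{(C3)}\ \ x \notin H \text{ or } y \notin H.
\]
\end{lemma}

\begin{proof}
Let $W_a$ be the set of vertices closer to $a$ than to $b$, and define $W_b$ symmetrically.
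Let $U$ be the set of remaining vertices, and call $d(v, a) = d(v, b)$ the \emph{level} of $v \in U$.
By Observation~\ref{obs:sides}, every $H \in \cc{H}_{ab}$ includes $W_a$, avoids $W_b$, and satisfies:
\begin{equation} \label{eq:levels}
\text{adjacent vertices of $U$ with distinct levels are on the same side.}
\end{equation}
It also satisfies \eqref{eq:clause}.
The case analysis below depends on distances only, and not on $H$.

If $x \in W_b$ or $z \in W_a$, then (C1) holds.
If $x \in W_a$, then (C2) holds, and if $z \in W_b$, then (C3) holds.
So let $x, z \in U$.
If their levels differ, \eqref{eq:levels} gives (C1).
Assume that both have level $k \geq 1$.

By the triangle condition, $x$ and $z$ have a common neighbor $p$ with $d(p, a) = k - 1$.
Then $d(p, b) \in \{k - 1, k\}$.
If $d(p, b) = k - 1$, applying \eqref{eq:levels} to $px$ and $pz$ gives (C1).
So assume $d(p, b) = k$, whence $p \in W_a \subseteq H$.
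Now $x$ and $p$ are both at distance $k$ from $b$.
By the triangle condition again, they have a common neighbor $q$ with $d(q, b) = k - 1$.
We have $q \neq z$ and $d(q, a) \in \{k - 1, k\}$, which leaves two cases.
\begin{enumerate}[(1)]
\item \emph{$q \in U$.}
By \eqref{eq:levels}, $q$ is on the side of $x$.
If $q$ is adjacent to $z$, it is also on the side of $z$, and (C1) holds.
Otherwise $p \in I(z, q)$.
Since $p \in H$, the assumption $z \notin H$ forces $q \in H$, hence $x \in H$, hence $y \notin H$ by \eqref{eq:clause}.
Thus (C2) holds.

\item \emph{$q \in W_b$.}
Then $q \notin H$.
If $q$ is not adjacent to $z$, then $x \in I(z, q)$, and (C1) holds.
Otherwise $\{x, z, p, q\}$ is a clique.
Put $\ell = d(y, z)$.
As $d(y, x) = \ell + 1$, both $d(y, p)$ and $d(y, q)$ lie in $\{\ell, \ell + 1\}$.
If $d(y, p) = \ell + 1$, then $z \in I(y, p)$, and (C2) holds.
If $d(y, q) = \ell$, then $q \in I(x, y)$, and (C3) holds.
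In the remaining case $p \in I(y, q)$.
This forces $y \in H$, and (C1) follows from \eqref{eq:clause}. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
For adjacent $a, b$, we build a $2$-CNF formula $\Phi_{ab}$ with one variable ``$v \in H$'' for each vertex $v$.
It contains the unit clauses $a \in H$ and $b \notin H$.
For each triple $x, z, y$ as in \eqref{eq:clause}, it contains the clause on $H$ given by Lemma~\ref{lem:subclause}.
It also contains the clause on $\comp{H}$ given by the same lemma with $a$ and $b$ exchanged.
Every member of $\cc{H}_{ab}$ satisfies $\Phi_{ab}$.
Conversely, each of (C1), (C2) and (C3) implies \eqref{eq:clause}, so every model of $\Phi_{ab}$ is convex and has a convex complement.
Hence the models of $\Phi_{ab}$ are exactly the members of $\cc{H}_{ab}$.

Separation is trivial if $A$ or $B$ is empty.
Otherwise, a separating half-space splits some edge.
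So for each of the $2m$ ordered pairs $a, b$ of adjacent vertices, we add to $\Phi_{ab}$ unit clauses for $A$ and $B$, and we solve the resulting instance of $2$-SAT.

To list the half-spaces, assign the vertices to the two sides one at a time, in a depth-first search that only enters separable partial assignments.
Every branch leads to a half-space, so the delay is polynomial.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the geodesic half-spaces of a graph are governed by its cliques, both in number and in complexity, and that the triangle condition makes separation tractable whatever the clique number.
Theorem~\ref{thm:list} and the upper bounds of Theorem~\ref{thm:count} carry over to any graph convexity whose convex sets are geodesically convex and can be recognized in polynomial time, since it suffices to filter the list.

Two questions remain to be addressed.
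The first is whether the exponential dependence on $\omega$ is needed for the decision problem.
The second, raised by Elaroussi, Nourine and Vilmin \cite{env}, is whether separation can be hard for a natural convexity with Carath\'eodory number $2$.
For the latter we use the \emph{order convexity} of a poset \cite{vandevel}, in which $C$ is convex if $x < z < y$ and $x, y \in C$ imply $z \in C$.
Equivalently, this is the convexity of directed paths in an acyclic digraph.
The hull of $X$ is $\{z : x \leq z \leq y \text{ for some } x, y \in X\}$, so the Carath\'eodory number is at most $2$.

\begin{theorem} \label{thm:hard}
The following statements hold.
\begin{enumerate}[(1)]
\item Under the Exponential Time Hypothesis, geodesic half-space separation cannot be decided in time $2^{o(n)}$, and hence not in time $2^{o(\omega)} n^{O(1)}$.
\item Half-space separation is \NP-complete for the order convexity of posets.
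\end{enumerate}
\end{theorem}

\begin{proof}
Consider a $3$-CNF formula with three distinct literals in each clause.
Let $X$ consist of all literals, all clauses, and two further elements $a, b$.
For each variable $u$, form the triples $(u, a, \neg u)$ and $(u, b, \neg u)$.
For each clause $c = \ell_1 \vee \ell_2 \vee \ell_3$, form the triples $(\ell_1, c, \ell_2)$ and $(c, a, \ell_3)$.
Call $Y \subseteq X$ \emph{good} if $a \in Y$, $b \notin Y$, and in each triple $(x, z, y)$ the element $z$ is on the side of $x$ or on the side of $y$.
A good set contains exactly one literal of each variable and at least one literal of each clause.
Conversely, a satisfying assignment gives a good set: take $a$, the true literals, and the clauses in which $\ell_1 \vee \ell_2$ is true.
So the formula is satisfiable if and only if a good set exists.

We prove item (1).
Make $X$ a clique.
For each triple $\tau = (x, z, y)$, add a path $P_{\tau}$ on three new vertices $x_{\tau}, z_{\tau}, y_{\tau}$, in this order.
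Join each of these copies to its original by an edge, called a \emph{link}.
Let $H$ be a half-space with $a \in H$ and $b \notin H$.
We have $u \in I(u_{\tau}, v)$ for every copy $u_{\tau}$ and every $v \in X \setminus u$.
As $H$ splits $X$, each copy is on the side of its original.
Since $z_{\tau} \in I(x_{\tau}, y_{\tau})$, the set $H \cap X$ is good.

Conversely, let $H$ consist of a good set and the copies of its elements.
Then no link is split.
A shortest path with both ends in the same $P_{\tau}$ stays in $P_{\tau}$, so it has at most one split edge.
Consider any other pair of vertices, and let $\delta \in \{0, 1, 2\}$ be the number of copies among them.
Every path between them uses at least $\delta$ links, and their distance is at most $\delta + 1$.
So a shortest path between them again has at most one split edge.
Thus $H$ is a half-space.
The number of vertices is linear in the number of variables and clauses, and item (1) follows from the sparsification lemma \cite{ipz}.

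We prove item (2).
Membership in \NP{} is clear.
We build a poset with three layers.
For each $u \in X$, take a bottom element $u^-$, a top element $u^+$, and two middle elements $a_u, b_u$ above $u^-$ and below $u^+$.
For each triple $\tau = (x, z, y)$, take a middle element $m_{\tau}$ above $x^-, z^-$ and below $z^+, y^+$.
The only other comparabilities are those between bottom and top elements forced by transitivity.
Put
\[
A = \{a^-\} \cup \{a_u : u \in X\} \quad \text{and} \quad B = \{b^-\} \cup \{b_u : u \in X\}.
\]
A set is a half-space exactly when, in each chain of three elements, the middle one is on the side of one of the ends.
For a set $H$ including $A$ and avoiding $B$, the chains through $a_u$ and $b_u$ say precisely that $u^-$ and $u^+$ are on opposite sides.
The element $m_{\tau}$ can be given a suitable side if and only if one of the pairs $x^- z^-$ and $z^+ y^+$ is not split.
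Hence the sets $\{u \in X : u^- \in H\}$, where $H$ ranges over the half-spaces separating $A$ from $B$, are exactly the good sets.
\end{proof}

For every fixed $p$, the partitions of a connected bipartite graph into $p$ convex sets can be listed in polynomial time \cite{grippo}.
Together with Theorem~\ref{thm:list}, this suggests the next question.

\begin{problem}
For fixed $p \geq 3$ and $\omega$, can one decide in polynomial time whether a graph with clique number at most $\omega$ has a partition into $p$ non-empty geodesically convex sets?
\end{problem}

\end{document}
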